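\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\stmod}{\operatorname{\underline{mod}}\nolimits}
\newcommand{\gldim}{\operatorname{gldim}\nolimits}
\newcommand{\repdim}{\operatorname{repdim}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\gr}{\operatorname{gr}\nolimits}
\newcommand{\sd}{\operatorname{sd}\nolimits}
\newcommand{\op}{\operatorname{op}\nolimits}
\newcommand{\GL}{\operatorname{GL}\nolimits}
\newcommand{\Sym}{\operatorname{Sym}\nolimits}
\newcommand{\Div}{\operatorname{Div}\nolimits}
\newcommand{\Alt}{{\textstyle\bigwedge}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\cH}{\mathcal{H}}
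\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Representation dimension in arbitrary characteristic]{The representation dimension of Hecke algebras and symmetric groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a block of weight $w \ge 1$ of a symmetric group, or of a Hecke algebra of type $A$, has representation dimension between $w+1$ and $4w-1$, over any field. In particular, the representation dimension of every modular group algebra of a symmetric group is determined by the $p$-rank up to a factor of four. The upper bound comes from a general estimate for graded Frobenius algebras, which refines Auslander's bound by the Loewy length. We also obtain linear bounds for the defect groups of these blocks, and for blocks satisfying Brou\'e's conjecture.
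\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Auslander defined the representation dimension of a finite dimensional algebra in \cite{Auslander}, as the least global dimension of the endomorphism ring of a generator-cogenerator. It is always finite by \cite{Iyama}, and it can be arbitrarily large by Rouquier's work on exterior algebras \cite{Rouquier}. For finite groups there is a general lower bound: Oppermann proved in \cite{Oppermann} that the representation dimension of a non-simple block exceeds the $p$-rank of its defect group.

Upper bounds are harder to come by, since one must exhibit a module and control all the maps between its summands. Auslander's bound for selfinjective algebras, the Loewy length, is often far too large. Bergh and Erdmann showed in \cite{BerghErdmann} that
$$[n/p]+1 \le \repdim kS_n \le 2[n/p]$$
when $k$ is perfect of characteristic $p$ and $p \le n<p^2$. They also proved the analogous inequalities for Hecke algebras of type $A$ in characteristic zero. Their proof induces a generator from a tensor product of algebras of finite representation type. Such a subalgebra is available because the Sylow subgroups are elementary abelian, and this fails once $n \ge p^2$. The method was taken up by Peacock in \cite{Peacock}, who bounded the representation dimension of a group with an elementary abelian Sylow subgroup by the order of that subgroup.

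For arbitrary $n$, the best earlier bound that we know comes from the Schur algebra $S(n,n)$, which is the endomorphism ring of a generator for $kS_n$. By a theorem of Totaro \cite{Totaro}, its global dimension is $2(n-\alpha_p(n))$, where $\alpha_p(n)$ is the sum of the digits of $n$ in base $p$. This is about $2p$ times the lower bound.

In this paper, we remove the restrictions on the degree and on the characteristic, and obtain bounds that differ by an absolute constant factor. Let $k$ be any field, of characteristic $p \ge 0$, and put $\alpha_0(w)=w$. We show that every block $B$ of weight $w \ge 1$ of a Hecke algebra of type $A$ over $k$ satisfies
$$w+1 \le \repdim B \le 4w+1-2\alpha_p(w).$$
This includes all the non-simple blocks of the symmetric groups, whether their defect groups are abelian or not. In particular, the inequalities
$$[n/p]+1 \le \repdim kS_n \le 4[n/p]-1$$
hold for \emph{all} $n \ge p>0$.

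The proof uses no induction from subalgebras. It rests on a general upper bound for a graded Frobenius algebra $\La$ of top degree $s$ which is generated in degrees zero and one. The representation dimension of $\La$ is at most $d+1$, where $d$ is the last step at which the minimal graded resolution of $\La/\rad \La$ has a generator of degree at most $s$. The degree zero part need not be semisimple, and we show how to estimate $d$ when it is quasi-hereditary. By the theorems of Chuang and Rouquier \cite{ChuangRouquier} and of Evseev and Kleshchev \cite{EK2}, the block $B$ is derived equivalent to one of the double algebras introduced by Turner \cite{Turner}. These are graded, and their degree zero parts are built from Schur algebras of degree at most $w$. Thus Totaro's theorem is applied in degree $w$ instead of degree $n$.

We also establish two bounds of a local nature. The defect group $D$ of a block of a symmetric group satisfies $\repdim kD \le 2\log_p|D|$. Moreover, a block of any finite group with an abelian defect group of rank $r \ge 1$ has representation dimension at most $3r-1$, provided Brou\'e's conjecture holds for it. We do not determine the exact value of $\repdim B$, and we do not claim that the constant four is optimal.

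\section{Truncations of graded algebras}\label{sectrunc}

Unless otherwise stated, algebras are finite dimensional over a field $k$, and modules are finitely generated left modules. The \emph{representation dimension} $\repdim \La$ of an algebra $\La$ is the infimum of $\gldim \End_{\La}(M)$ over all generator-cogenerators $M$. Over a selfinjective algebra, every generator is a cogenerator.

An \emph{$M$-resolution} of length $m$ of a module $X$ is an exact sequence
$$0 \to M^m \to \cdots \to M^0 \to X \to 0,$$
with all $M^i$ in $\add M$, which remains exact under $\Hom_{\La}(M,-)$. We use the following criterion of Auslander (cf.\ \cite[Lemma 2.1]{EHIS}).

\begin{lemma}\label{criterion}
Let $M$ be a generator-cogenerator, and $m \ge 0$. Then $\gldim \End_{\La}(M) \le m+2$ if and only if every $\La$-module has an $M$-resolution of length at most $m$.
\end{lemma}

We call a graded algebra $\La = \La_0 \oplus \cdots \oplus \La_s$ \emph{graded Frobenius of top degree $s$} if there is a linear form $\theta$, vanishing on $\La_i$ for $i<s$, such that the bilinear form $(x,y) \mapsto \theta(xy)$ is nondegenerate. Such an algebra is selfinjective. For the rest of this section, we fix such an algebra and assume that it is generated by $\La_0$ and $\La_1$. Put
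$$M_r = \La/\La_{>r} \quad (0 \le r \le s), \qquad M = M_0 \oplus \cdots \oplus M_s.$$
Then $M$ is a generator, since $M_s = \La$. When $\La_0$ is semisimple, it is the generator used by Auslander, and the filtration defined below is the socle series. Projective resolutions over its endomorphism ring are studied in that setting in \cite{Conde}.

For an ungraded $\La$-module $X$, define
$$F_rX = \{ x \in X \mid \La_{>r}x=0 \} \simeq \Hom_{\La}(M_r,X)$$
for $0 \le r \le s$, and $F_rX=0$ for $r<0$. Then $F_sX=X$ and $\La_iF_rX \subseteq F_{r-i}X$. We therefore obtain a graded $\La$-module $\gr X$, with
$$(\gr X)_{-r} = F_rX/F_{r-1}X.$$
It belongs to the abelian category $\cW$ of graded $\La$-modules concentrated in degrees $-s, \dots, 0$, and it is functorial in $X$.

Let $P_r$ be the module $M_r$, graded so that its generator lies in degree $-r$. For $N \in \cW$ we have $\Hom_{\cW}(P_r,N) = N_{-r}$. Hence the projective objects of $\cW$ are the direct sums of modules $P_rf$, with $f$ an idempotent in $\La_0$.

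\begin{lemma}\label{grprojective}
A $\La$-module $X$ belongs to $\add M$ if and only if $\gr X$ is projective in $\cW$. Moreover, $\gr M_r \simeq P_r$.
\end{lemma}

\begin{proof}
Let $x \in \La_a$ be nonzero. Then $\La_{s-a}x \neq 0$, because the form is nondegenerate. Since $\La$ is generated in degrees zero and one, we have $\La_{s-a} = \La_{s-a-t}\La_t$ for $0 \le t \le s-a$. It follows that $\La_tx \neq 0$ whenever $a+t \le s$. Consequently, for $a \le r$, the image of $x$ in $M_r$ is annihilated by $\La_{>t}$ if and only if $a+t \ge r$. As $F_tM_r$ is a graded subspace of $M_r$, this gives
$$F_tM_r = \La_{\ge r-t}/\La_{>r}.$$
Thus $\gr M_r \simeq P_r$, and $\gr X$ is projective for every $X$ in $\add M$.

Conversely, suppose that $\gr X \simeq \bigoplus_i P_{r_i}f_i$. Lift the generator of the $i$th summand to an element of $f_iF_{r_i}X$. These elements define a homomorphism $\bigoplus_i M_{r_i}f_i \to X$ which becomes an isomorphism after applying $\gr$. The filtrations are finite, so it is itself an isomorphism.
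\end{proof}

Denote by $\Sigma$ the algebra $\La/\rad \La = \La_0/\rad \La_0$, regarded as a graded left and right $\La$-module in degree zero. The following result shows that only the part of its resolution generated in degrees at most $s$ matters.

\begin{theorem}\label{window}
Let $\La$ be a graded Frobenius algebra of top degree $s$, generated by $\La_0$ and $\La_1$. Suppose that $d \ge 1$ is an integer such that
$$\Tor_i^{\La}(\Sigma,\Sigma)_j = 0 \quad \text{for all } i>d \text{ and } j \le s.$$
Then $\repdim \La \le \gldim \End_{\La}(M) \le d+1$.
\end{theorem}

\begin{proof}
We first show that $\cW$ has global dimension at most $d$. Place $\Sigma$ in degree $-r$, where $0 \le r \le s$, and let $Q$ be its minimal graded projective resolution over $\La$. The quotient of $Q$ by its part of positive degree is a projective resolution in $\cW$. By assumption, for $i>d$ the $i$th term of $Q$ is generated in degrees greater than $s-r$, and so it vanishes in this quotient. Every simple object of $\cW$ is a summand of one of these shifts of $\Sigma$, and the claim follows.

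Now let $X$ be a $\La$-module. Since $\La$ is selfinjective, we may embed $X$ in a free module $\La^m$. Then $F_rX = X \cap F_r\La^m$, so $\gr X$ embeds in the projective object $P_s^m$. Hence $\gr X$ has projective dimension at most $d-1$.

Put $X^0=X$. For $i \ge 0$, choose a right $\add M$-approximation $M^i \to X^i$, with kernel $X^{i+1}$. The sequence
$$0 \to X^{i+1} \to M^i \to X^i \to 0$$
is exact, and remains so under each functor $F_r \simeq \Hom_{\La}(M_r,-)$. It therefore remains exact under $\gr$. The objects $\gr M^i$ are projective by Lemma \ref{grprojective}, so $\gr X^{d-1}$ is a $(d-1)$th syzygy of $\gr X$, and is projective. By the same lemma, $X^{d-1}$ belongs to $\add M$. Thus $X$ has an $M$-resolution of length at most $d-1$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{remark}
If $\La_0$ is semisimple and $s \ge 1$, then $d=s$ always satisfies the hypothesis, and we recover Auslander's bound. Usually one can do better. For $k[x]/(x^n)$ with $n \ge 2$ we may take $d=1$, which gives the exact value two.
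\end{remark}

\section{Quasi-hereditary algebras in degree zero}\label{secqh}

In this section, we verify the hypothesis of Theorem \ref{window} from information about the bimodules $\La_j$.

Let $R$ be a split quasi-hereditary algebra. We write $\Delta$ for a standard left module, and $\Delta'$ for a standard right module, that is, the dual of a costandard left module. The \emph{standard dimension} $\sd X$ of a module $X$ is the least length of a resolution of $X$ by modules filtered by standard modules. By \cite{Ringel}, a module $X$ has such a filtration if and only if $\Tor_i^R(\Delta',X)=0$ for all $\Delta'$ and all $i>0$. Dimension shifting then gives
\begin{equation}\label{sdtor}
\sd X = \sup \{ i \mid \Tor_i^R(\Delta',X) \neq 0 \text{ for some } \Delta' \}.
\end{equation}
In particular, if $0 \to X_m \to \cdots \to X_0 \to X \to 0$ is exact, then
\begin{equation}\label{sdexact}
\sd X \le \max_i \, (i + \sd X_i).
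\end{equation}
The same notions apply to right modules. They also apply to bimodules, since $R \otimes_k R^{\op}$ is split quasi-hereditary with standard modules $\Delta \otimes_k \Delta'$.

\begin{proposition}\label{torbound}
Let $\La = \bigoplus_{j \ge 0} \La_j$ be a graded algebra, and let $g \ge 0$ and $\kappa \ge 1$ be integers such that:
\begin{enumerate}
\item $R=\La_0$ is split quasi-hereditary, and its left and right standard modules have projective dimension at most $g$,
\item for every $j \ge 1$, the $R$-bimodule $\La_j$ has standard dimension at most $\kappa j-1$.
\end{enumerate}
Then $\Tor_i^{\La}(\Sigma,\Sigma)_j=0$ for $i > \kappa j+2g$, where $\Sigma = R/\rad R$.
\end{proposition}

\begin{proof}
By (1) and (\ref{sdtor}), all left and right $R$-modules have standard dimension at most $g$. For a complex $C$ of $R$-modules in non-negative homological degrees, put
$$h(C) = \sup \{ i \mid H_i(\Delta' \otimes^{\mathbf{L}}_R C) \neq 0 \text{ for some } \Delta' \}.$$
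In a short exact sequence of complexes, the value of $h$ on the middle term is at most the maximum of its values on the outer terms.

Suppose that $C$ consists of projective modules, so that $- \otimes_R C$ is exact. Resolving a right module $N$ by modules with standard filtrations, we see that
\begin{equation}\label{hright}
H_i(N \otimes_R C)=0 \quad \text{for } i > h(C)+g.
\end{equation}
Similarly, every bimodule $L$ satisfies
\begin{equation}\label{hbimodule}
h(L \otimes_R C) \le h(C) + \sd L.
\end{equation}
Indeed, it suffices to treat $L = \Delta \otimes_k \Delta'$. In that case $L \otimes_R C = \Delta \otimes_k (\Delta' \otimes_R C)$ is quasi-isomorphic to a direct sum of copies of $\Delta$ placed in homological degrees at most $h(C)$, and $h(\Delta)=0$.

Let $Q$ be the minimal graded projective resolution of $\Sigma$ over $\La$. Denote by $C^t$ the part of internal degree $t$ of $R \otimes_{\La} Q$, which is a complex of projective $R$-modules. We claim that
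$$h(C^j) \le g + \kappa j \quad \text{for all } j \ge 0.$$
The complex $C^0$ is a projective resolution of $\Sigma$ over $R$, so the claim holds for $j=0$.

Let $j \ge 1$. Filter $Q$ by the subcomplexes generated by the elements of internal degree at most $t$. The factors of this filtration are the complexes $\La \otimes_R C^t$, with $C^t$ in internal degree $t$. Taking the part of internal degree $j$, we obtain an exact sequence of complexes
$$0 \to K \to Q_{(j)} \to C^j \to 0.$$
Here $Q_{(j)}$ is acyclic, and $K$ has a filtration with factors $\La_{j-t} \otimes_R C^t$ for $0 \le t<j$. By (\ref{hbimodule}), assumption (2) and induction,
$$h(C^j) = h(K)+1 \le \max_{0 \le t<j} \bigl( g+\kappa t + \kappa(j-t)-1 \bigr) + 1 = g + \kappa j.$$
This proves the claim. Since $\Tor_i^{\La}(\Sigma,\Sigma)_j = H_i(\Sigma \otimes_R C^j)$, the result follows from (\ref{hright}).
\end{proof}

Combining this with Theorem \ref{window}, we obtain the bound that will be applied to blocks.

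\begin{theorem}\label{relativeloewy}
Let $\La$ be a graded Frobenius algebra of top degree $s \ge 1$, generated by $\La_0$ and $\La_1$. If $\La$ satisfies conditions \emph{(1)} and \emph{(2)} of Proposition \ref{torbound}, then
$$\repdim \La \le \kappa s + 2g + 1.$$
\end{theorem}

\section{Turner doubles}\label{secdoubles}

Let $k$ be a field of characteristic $p \ge 0$, and $q \in k$ a nonzero element. We denote by $\cH_q(A_{n-1})$ the Hecke algebra of $S_n$ over $k$ with parameter $q$; for $q=1$ it is the group algebra $kS_n$. Let $e$ be the least positive integer with $1+q+\cdots+q^{e-1}=0$. We assume that $e$ exists, since otherwise the algebra is semisimple. Thus $e=p$ when $q=1$, and otherwise $e$ is the order of $q$. The blocks of $\cH_q(A_{n-1})$ are labelled by the $e$-cores $\rho$ of the partitions of $n$, and the \emph{weight} of such a block is $(n-|\rho|)/e$.

We recall the description of these blocks from \cite{EK1} and \cite{EK2}, in the form given in \cite{KleshchevMuth}. The \emph{zigzag algebra} $Z = Z_0 \oplus Z_1 \oplus Z_2$ is the graded ring with the following homogeneous $\ZZ$-basis:
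\begin{itemize}
\item orthogonal idempotents $f_1, \dots, f_{e-1}$ of degree zero,
\item elements $a_{ij} \in f_iZf_j$ of degree one, for $|i-j|=1$,
\item elements $c_i \in f_iZf_i$ of degree two.
\end{itemize}
We have $a_{ij}a_{ji}=c_i$, and all other products of basis elements of positive degree are zero. For $e=2$ this is $\ZZ[c_1]/(c_1^2)$. We regard $Z$ as a superalgebra with odd part $Z_1$.

Fix an integer $w \ge 1$, and put $N=w+1$. Let $U_i = M_N(Z_i)$ be the homogeneous components of the matrix superalgebra $M_N(Z)$. The group $S_w$ acts on the superalgebra $M_N(Z)^{\otimes w}$ by signed place permutations. Writing $*$ for the signed shuffle product, the \emph{Turner double} is the subring
$$T = \bigoplus_{a+b+c=w} (U_0^{\otimes a})^{S_a} * \underbrace{U_1 * \cdots * U_1}_{b} * \underbrace{U_2 * \cdots * U_2}_{c}$$
of the ring of invariants. It is graded, with the displayed summand in degree $b+2c$. By \cite[Section 3]{EK1}, the shuffle product identifies this summand with
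\begin{equation}\label{summand}
\Div^a U_0 \otimes \Alt^b U_1 \otimes \Sym^c U_2,
\end{equation}
where $\Div^a$ denotes the $a$th divided power. For $x \in M_N(Z)$, put
$$\delta(x) = \sum_{i=1}^w 1^{\otimes (i-1)} \otimes x \otimes 1^{\otimes (w-i)}.$$
Finally, let $\La = k \otimes_{\ZZ} T$. The next theorem collects the facts that we need. Part (1) is contained in \cite[Theorem A]{EK1}, and the other parts are in \cite[Section 1]{EK2}. Part (3) is Corollary B of that paper, and depends on \cite{ChuangRouquier}.

\begin{theorem}[Evseev--Kleshchev]\label{ek}
With the above notation:
\begin{enumerate}
\item the ring $T$ is generated by $T_0$ and the elements $\delta(x)$, for $x \in M_N(Z)$,
\item the algebra $\La$ is symmetric, and it has an idempotent $\xi$ such that $\xi \La \xi \simeq (k \otimes Z)^{\otimes w} \rtimes S_w$, the ordinary wreath product,
\item every block of weight $w$ of $\cH_q(A_{n-1})$ is derived equivalent to $\La$.
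\end{enumerate}
\end{theorem}

We now check the hypotheses of Theorem \ref{relativeloewy}. The first lemma is the reason for taking $N>w$.

\begin{lemma}\label{generation}
The algebra $\La$ is graded Frobenius of top degree $2w$. If $e \ge 3$, then it is generated by $\La_0$ and $\La_1$. If $e=2$, then it is concentrated in even degrees and generated by $\La_0$ and $\La_2$.
\end{lemma}

\begin{proof}
By Theorem \ref{ek}, the algebra $\La$ is symmetric and indecomposable. Thus $\La$ and $\Hom_k(\La,k)$ are indecomposable graded bimodules which are isomorphic as ungraded bimodules. By \cite{GordonGreen}, they are isomorphic as graded bimodules up to a shift. Since the lowest and highest degrees of $\La$ are $0$ and $2w$, the image of $1$ is a form $\theta$ as required.

The statement for $e=2$ follows from Theorem \ref{ek}(1). Suppose that $e \ge 3$, and let $T'$ be the subring of $T$ generated by $T_0$ and $T_1$. It suffices to show that $T'$ contains $\delta(c_iE_{ru})$ for all $i$ and all matrix units $E_{ru}$.

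For a composition $\lambda$ of $w$ with $N$ parts, let $\xi_{\lambda} \in T_0$ be the sum of the tensors $E_{r_1r_1} \otimes \cdots \otimes E_{r_wr_w}$ in which each index $r$ occurs $\lambda_r$ times. The sum of all the $\xi_{\lambda}$ is $1$. Given $\lambda$, choose $t$ with $\lambda_t=0$, which is possible since $N>w$. Choose also $j$ with $|i-j|=1$, and consider the odd elements $x=a_{ij}E_{rt}$ and $y=a_{ji}E_{tu}$. The sign rule in the tensor power gives
$$\delta(x)\delta(y)+\delta(y)\delta(x) = \delta(xy+yx) = \delta(c_iE_{ru}) + \varepsilon \, \delta(c_jE_{tt}),$$
where $\varepsilon=1$ if $r=u$, and $\varepsilon=0$ otherwise. Now $\delta(c_jE_{tt})\xi_{\lambda}=0$ by the choice of $t$, so $\delta(c_iE_{ru})\xi_{\lambda}$ belongs to $T'$. Summing over $\lambda$ completes the proof.
\end{proof}

The ring $U_0$ is a product of $e-1$ copies of $M_N(\ZZ)$. Hence
$$R = \La_0 = \Div^w(k \otimes U_0) \simeq \prod_{w_1+\cdots+w_{e-1}=w} S(N,w_1) \otimes \cdots \otimes S(N,w_{e-1}),$$
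where $S(N,d)$ is the classical Schur algebra over $k$. The $R$-modules are the polynomial representations of total degree $w$ of the group scheme $G = \GL_N^{e-1}$, and an element $g$ of $G$ acts as $g^{\otimes w}$. The algebra $R$ is split quasi-hereditary, and its standard modules are the Weyl modules.

\begin{lemma}\label{weylpd}
The left and right standard $R$-modules have projective dimension at most $w-\alpha_p(w)$.
\end{lemma}

\begin{proof}
In characteristic zero the algebra $R$ is semisimple, so assume that $p>0$. Since $R$ is split, we may take $k$ algebraically closed. For $d \le N$, the algebra $S(N,d)$ has global dimension $2(d-\alpha_p(d))$ by \cite{Totaro}.

For a quasi-hereditary algebra with a duality fixing the simple modules, the global dimension is twice the projective dimension of the characteristic tilting module \cite{MazorchukOvsienko}. Every standard module has a finite coresolution by tilting modules. Therefore the Weyl modules for $S(N,d)$ have projective dimension at most $d-\alpha_p(d)$.

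A standard $R$-module is an outer tensor product of such modules, and
$$\sum_i \bigl( w_i-\alpha_p(w_i) \bigr) \le w-\alpha_p(w)$$
because digit sums are subadditive. Transposition gives the statement for right modules.
\end{proof}

Resolving symmetric and exterior powers by divided powers is also the basis of Totaro's argument. In the following lemma we apply this idea to bimodules.

\begin{lemma}\label{bimodules}
For $j \ge 1$, the $R$-bimodule $\La_j$ has standard dimension at most $j-1$.
\end{lemma}

\begin{proof}
Multiplication by $g^{\otimes w}$, on either side, acts in the same way on all tensor factors. It is therefore compatible with the shuffle product. This holds over $\ZZ$ for an element $g$ of $U_0$ with indeterminate entries, and so it remains true after extending scalars to $k$. Thus, as a representation of $G \times G^{\op}$, the bimodule $\La_j$ is the direct sum of the tensor products (\ref{summand}) with $b+2c=j$, now formed over $k$.

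We use the standard dimension for homogeneous polynomial representations of $G \times G^{\op}$ of all bidegrees. This group is a product of general linear groups, so a tensor product of modules with Weyl filtrations again has a Weyl filtration (cf.\ \cite[II.4.21]{Jantzen}). Tensoring resolutions, we obtain
\begin{equation}\label{sdtensor}
\sd (X \otimes Y) \le \sd X + \sd Y.
\end{equation}

Let $V_i$ and $V_i'$ be the natural left and right modules for the $i$th factor of $G$. Each of the modules $k \otimes U_0$, $k \otimes U_1$ and $k \otimes U_2$ is a direct sum of modules of the form $V_i \otimes V_l'$. Let $W$ be any such direct sum. By the dual of the Cauchy filtration of a symmetric power \cite[III.1]{ABW}, each $\Div^m(V_i \otimes V_l')$ has a Weyl filtration. A divided power of a direct sum is a direct sum of tensor products of divided powers. Hence $\sd \Div^m W=0$ for all $m$.

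For $m \ge 1$, the Koszul complexes
\begin{gather*}
0 \to \Div^m W \to \cdots \to \Div^i W \otimes \Alt^{m-i}W \to \cdots \to W \otimes \Alt^{m-1}W \to \Alt^m W \to 0, \\
0 \to \Alt^m W \to \cdots \to \Alt^i W \otimes \Sym^{m-i}W \to \cdots \to W \otimes \Sym^{m-1}W \to \Sym^m W \to 0
\end{gather*}
are exact over every field. Each is a resolution of its last term, in which the term indexed by $i$ lies in homological degree $i-1$. Using (\ref{sdexact}), (\ref{sdtensor}) and induction on $m$, the first complex gives
$$\sd \Alt^m W \le \max_{1 \le i \le m} \bigl( i-1 + \max \{ m-i-1,0 \} \bigr) = m-1.$$
The second then gives
$$\sd \Sym^m W \le \max_{1 \le i \le m} \bigl( 2(i-1) + \max \{ 2(m-i)-2,0 \} \bigr) = 2m-2.$$
Consequently, the tensor product (\ref{summand}) has standard dimension at most
$$\max \{ b-1,0 \} + \max \{ 2c-2,0 \}.$$
This is at most $b+2c-1$ when $b+2c \ge 1$.
\end{proof}

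\section{Hecke algebras of type $A$ and symmetric groups}\label{secmain}

For the lower bound we need a variant of Rouquier's inequality from \cite{Rouquier}. Here $\dim (\stmod C)$ is the dimension, as a triangulated category, of the stable module category of a selfinjective algebra $C$. It is the least $m$ for which all objects can be obtained from a single one using sums, summands, shifts and at most $m$ cones.

\begin{lemma}\label{lower}
Let $\La$ and $C$ be selfinjective algebras, with $\La$ not semisimple. Suppose there is an exact functor $F \colon \mod \La \to \mod C$ such that every $C$-module is a summand of a module in its image. Then $\repdim \La \ge \dim (\stmod C)+2$.
\end{lemma}

\begin{proof}
Since $\La$ is not semisimple, we have $\repdim \La = m+2$ for some $m \ge 0$. Let $M$ be a generator attaining this value. By Lemma \ref{criterion}, every $\La$-module $X$ has an $M$-resolution of length at most $m$. Applying $F$, we see that $FX$ is obtained in $\stmod C$ from $FM$ using at most $m$ cones.
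\end{proof}

We can now prove the main result.

\begin{theorem}\label{mainblock}
Let $k$ be any field, of characteristic $p \ge 0$, and let $B$ be a block of weight $w \ge 1$ of a Hecke algebra $\cH_q(A_{n-1})$ over $k$. Then
$$w+1 \le \repdim B \le 4w+1-2\alpha_p(w) \le 4w-1.$$
\end{theorem}

\begin{proof}
Derived equivalent selfinjective algebras are stably equivalent of Morita type by \cite{Rickard}, and such an equivalence preserves the representation dimension by \cite{Xi2}. Theorem \ref{ek} therefore gives $\repdim B = \repdim \La$, where $\La$ is the Turner double of Section \ref{secdoubles}.

We start with the upper bound. If $e \ge 3$, then Lemmas \ref{generation}, \ref{weylpd} and \ref{bimodules} show that Theorem \ref{relativeloewy} applies with
$$s=2w, \qquad \kappa=1, \qquad g=w-\alpha_p(w).$$
If $e=2$, we divide all degrees by two. The same lemmas then show that the theorem applies with $s=w$, $\kappa=2$ and the same value of $g$. In both cases
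$$\repdim \La \le 2w+2 \bigl( w-\alpha_p(w) \bigr) +1.$$

For the lower bound, put $C=k[x_1, \dots, x_w]/(x_1^2, \dots, x_w^2)$. We have $f_1Zf_1 \simeq \ZZ[c_1]/(c_1^2)$. Cutting down the wreath product in Theorem \ref{ek}(2) by $f_1^{\otimes w}$, we obtain an idempotent $f \in \La$ with $f \La f \simeq C \rtimes S_w$. Let $F$ send a $\La$-module $X$ to the restriction of $fX$ to $C$. This functor is exact, and every $C$-module $Y$ is a summand of
$$F(\La f \otimes_C Y) = (C \rtimes S_w) \otimes_C Y.$$
Since $C$ is a complete intersection of codimension $w$, we have $\dim (\stmod C) \ge w-1$ by \cite{BIKO}. Lemma \ref{lower} now gives $\repdim \La \ge w+1$.
\end{proof}

\begin{corollary}\label{mainalgebra}
Over any field, and for all $n \ge e$, we have
$$[n/e]+1 \le \repdim \cH_q(A_{n-1}) \le 4[n/e]-1.$$
In particular, if $k$ has characteristic $p>0$ and $n \ge p$, then
$$[n/p]+1 \le \repdim kS_n \le 4[n/p]-1.$$
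\end{corollary}

\begin{proof}
The representation dimension of an algebra is the maximum of those of its blocks. Blocks of weight zero are simple algebras, and all blocks have weight at most $[n/e]$. The block containing the partition $(n)$ has weight exactly $[n/e]$.
\end{proof}

\begin{remarks}
(1) When $p=0$ or $w<p$, the upper bound in Theorem \ref{mainblock} is $2w+1$. This exceeds the bound of \cite{BerghErdmann} by one in the cases treated there. The point of the theorem is the range $w \ge p>0$, in which the defect groups for $kS_n$ are not abelian.

(2) For $kS_n$ with $n$ large, the bound from the Schur algebra is about $2n$, while ours is about $4n/p$. Thus we gain a factor of about $p/2$, and nothing is gained for $p=2$.

(3) Suppose that $k$ is perfect, and that $Q+q^i \neq 0$ for $1-n \le i \le n-1$. By \cite[Theorem 4.17]{DipperJames}, the Hecke algebra $\cH_{Q,q}(B_n)$ is Morita equivalent to the product of the algebras $\cH_q(A_{j-1}) \otimes \cH_q(A_{n-j-1})$, for $0 \le j \le n$. The representation dimension is subadditive on tensor products by \cite{Xi1}. Hence $\repdim \cH_{Q,q}(B_n) \le 4[n/e]$ in every characteristic. In characteristic zero, this argument is used in \cite[Section 5]{BerghErdmann}.
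\end{remarks}

\section{Defect groups}\label{secdefect}

In this final section, the field $k$ is algebraically closed of characteristic $p>0$. The defect groups of a block of weight $w$ of $kS_n$ are isomorphic to the Sylow $p$-subgroups of $S_{pw}$ (cf.\ \cite{JamesKerber}). They are therefore direct products of iterated wreath products of the cyclic group $C_p$. We bound their representation dimension by applying a tensor power to a simplicial resolution, following the method of Dold and Puppe \cite{DoldPuppe}.

\begin{theorem}\label{wreath}
If $H$ is a finite group, then
$$\repdim k[H \wr C_p] \le p \cdot \repdim kH + 2.$$
\end{theorem}

\begin{proof}
Let $M$ be a generator for $kH$ such that $\Ga = \End_{kH}(M)^{\op}$ has global dimension $g=\repdim kH$. Put
$$A'=(kH)^{\otimes p}, \qquad M'=M^{\otimes p}, \qquad \Ga'=\Ga^{\otimes p} = \End_{A'}(M')^{\op}.$$
The group $C_p$ permutes the factors, and $k[H \wr C_p] = A' \rtimes C_p$. Let $V$ be the direct sum of the $p$ indecomposable $kC_p$-modules. Then $L=M' \otimes V$ is a generator for $A' \rtimes C_p$. For a module $X$ over this algebra, the space $Y=\Hom_{A'}(M',X)$ is a $\Ga' \rtimes C_p$-module, and
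$$\Hom_{A' \rtimes C_p}(L,X) \simeq \Hom_{kC_p}(V,Y).$$
By Lemma \ref{criterion}, it suffices to construct an $L$-resolution of $X$ of length at most $pg$.

Since $k$ is algebraically closed, the bimodule $\Ga$ has a projective resolution of length $g$ (cf.\ \cite{Happel}). Let $K_{\bullet} \to \Ga$ be the corresponding simplicial resolution under the Dold--Kan equivalence. Its terms are projective bimodules, and it is a homotopy equivalence of simplicial right $\Ga$-modules.

Apply the functor $W \mapsto W^{\otimes p} \otimes_{\Ga'} Y$ in each degree, and let $Y_{\bullet}$ be the normalized chain complex of the result. This is a complex of $\Ga' \rtimes C_p$-modules, with an augmentation to $Y$. It has the following properties.
\begin{enumerate}
\item \emph{The augmented complex $Y_{\bullet} \to Y \to 0$ is split exact over $kC_p$.} Indeed, our functor takes right $\Ga$-modules to $kC_p$-modules, and any functor applied degreewise preserves simplicial homotopies.
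\item \emph{We have $Y_i=0$ for $i>pg$.} Indeed, $K_{\bullet}$ is spanned by degeneracies of simplices of dimension at most $g$. A tensor product of $p$ such degeneracies is itself degenerate in every dimension greater than $pg$.
\item \emph{Each $Y_i$ is a summand of $\Ga' \otimes W$, for some $kC_p$-module $W$.} Indeed, $K_i$ is a summand of a bimodule $\Ga \otimes k^m \otimes \Ga$, and we may take $W=(k^m)^{\otimes p} \otimes Y$.
\end{enumerate}

Put $X_{\bullet} = M' \otimes_{\Ga'} Y_{\bullet}$, and augment it to $X$ by evaluation. By (3), its terms are summands of modules $M' \otimes W$, and so they belong to $\add L$. Each $Y_i$ is projective over $\Ga'$, so the functor $\Hom_{A'}(M',-)$ takes $X_{\bullet} \to X$ to $Y_{\bullet} \to Y$. By (1), the complex $X_{\bullet} \to X \to 0$ becomes exact under $\Hom_{A' \rtimes C_p}(L,-)$. It is then exact itself, as $L$ is a generator. By (2), it has length at most $pg$.
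\end{proof}

\begin{corollary}\label{sylow}
If $D$ is a defect group of a block of weight $w \ge 1$ of $kS_n$, then
$$w+1 \le \repdim kD \le 2\log_p|D| = 2w + \frac{2(w-\alpha_p(w))}{p-1}.$$
\end{corollary}

\begin{proof}
The group $D$ has $p$-rank $w$, so the lower bound follows from \cite{Oppermann}. The inequality $\repdim kH \le 2\log_p|H|$ holds for the trivial group. It passes from $H$ to $H \wr C_p$ by Theorem \ref{wreath}, and to direct products by \cite{Xi1}. The last equality is Legendre's formula for the $p$-part of $(pw)!$.
\end{proof}

\begin{remark}
If a block always had the same representation dimension as its defect group, then Corollary \ref{sylow} would sharpen Theorem \ref{mainblock} for the symmetric groups. For a group and its Sylow subgroup, such an equality is asserted in the preprint \cite{Xi3}. We have not verified this, and none of our results depends on it.
\end{remark}

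Finally, we apply Theorem \ref{window} to abelian defect groups. The generator in that theorem is invariant under automorphisms, which makes it suitable for the transfer theorem of Bergh and Erdmann. Recall that Brou\'e's conjecture predicts that a block with abelian defect groups is derived equivalent to its Brauer correspondent.

\begin{theorem}\label{abelian}
Let $B$ be a block of a finite group, with an abelian defect group $D$ of rank $r \ge 1$. If $B$ is derived equivalent to its Brauer correspondent, then
$$r+1 \le \repdim B \le 3r-1.$$
\end{theorem}

\begin{proof}
The lower bound is that of \cite{Oppermann}. By \cite{Kulshammer}, the Brauer correspondent is Morita equivalent to a twisted group algebra $A=k_{\gamma}[D \rtimes E]$, where $E$ is a $p'$-group of automorphisms of $D$. As in the proof of Theorem \ref{mainblock}, we have $\repdim B = \repdim A$. By \cite[Theorem 5.2.2]{Gorenstein}, we may write $D = D_1 \times \cdots \times D_m$, where each $D_t$ is nontrivial, homocyclic and $E$-invariant.

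Suppose that $D_t$ has rank $u$ and exponent $v$. Then
$$kD_t \simeq k[x_1, \dots, x_u]/(x_1^v, \dots, x_u^v)$$
is graded Frobenius of top degree $u(v-1)$, and is generated in degree one. By the K\"unneth formula, $\Tor_i^{kD_t}(k,k)_j$ is nonzero only if $i=a+2b$ and $j=a+vb$, for some $0 \le a \le u$ and $b \ge 0$. If $j \le u(v-1)$, then $b \le u-1$, and so $i \le 3u-2$. By Theorem \ref{window}, the generator
$$M^{(t)} = \bigoplus_{l=1}^{u(v-1)+1} kD_t/\rad^l kD_t$$
has an endomorphism ring of global dimension at most $3u-1$. Global dimensions add under tensor products over $k$, so the $kD$-module $M = M^{(1)} \otimes \cdots \otimes M^{(m)}$ is a generator with $\gldim \End_{kD}(M) \le 3r-m$.

Since $|E|$ is invertible in $k$, the bimodule $A$ is a summand of $A \otimes_{kD} A$. The module $M$ is $E$-invariant, so the restriction of $A \otimes_{kD} M$ to $kD$ belongs to $\add M$. Under these two conditions, \cite[Theorem 2.3]{BerghErdmann} gives
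$$\gldim \End_A(A \otimes_{kD} M) \le \gldim \End_{kD}(M) \le 3r-1.$$
As $A \otimes_{kD} M$ is a generator, the result follows.
\end{proof}

\end{document}
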